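\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\def\ZZ{\mathbb Z}\def\Ga{\Gamma}
\def\A{{\sf A}}\def\Sy{{\sf S}}\def\M{{\sf M}}
\def\Aut{{\sf Aut}}\def\Out{{\sf Out}}\def\Alt{{\sf Alt}}
\def\PSL{{\sf PSL}}\def\PGL{{\sf PGL}}\def\SL{{\sf SL}}
\def\PSU{{\sf PSU}}\def\Sp{{\sf Sp}}\def\POm{{\sf P\Omega}}
\def\AGL{{\sf AGL}}\def\AGaL{{\sf A\Gamma L}}\def\PGaL{{\sf P\Gamma L}}
\def\cN{\mathcal N}\def\cP{\mathcal P}
\def\s{\sigma}\def\vp{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Non-normal Cayley graphs of prime valency]{The simple groups with a non-normal arc-transitive Cayley graph of prime valency}
\author{Claude}
\date{Autonomous unpublished manuscript}
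\subjclass{05C25, 20B25}

\begin{abstract}
Yin, Feng, Zhou and Chen listed the nonabelian simple groups that might have a non-normal arc-transitive Cayley graph of prime valency $p\ge11$ with solvable vertex stabilizer. We remove the solvability hypothesis, eliminating all the classical groups left as candidates by Li and Lu, and we prove a converse. The result is an explicit list of exactly those simple groups that occur, for every prime $p\ge 11$ not of the form $(q^d-1)/(q-1)$ with $q$ a prime power. For primes of that form, other than $13$, $17$, $31$, $73$ and $127$, we give a necessary and sufficient condition in terms of vertex stabilizers. We also determine the conceivable triples of Yin et al.\ for all $p\ge11$.
\end{abstract}
\maketitle

\noindent{\footnotesize{\sc Keywords.} Cayley graph, simple group, arc-transitive graph, exact factorization.}

\section{Introduction}

All groups and graphs considered here are finite, and graphs are simple and undirected. Let $\Ga$ be a graph and $X\le\Aut(\Ga)$. We write $X_v$ for the stabilizer of a vertex $v$ and $\Ga(v)$ for the set of its neighbours. The graph is \emph{$X$-arc-transitive} if $X$ is transitive on ordered pairs of adjacent vertices. If $G\le\Aut(\Ga)$ is regular on vertices, then $\Ga$ is a \emph{Cayley graph} of $G$, called \emph{normal} when $G\unlhd\Aut(\Ga)$.

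Fang, Ma and Wang \cite{FMW} showed that, for a fixed prime $p$, only finitely many connected arc-transitive $p$-valent Cayley graphs of nonabelian simple groups fail to be normal, and they asked for the exceptions. At the level of groups, the question is the following.

\begin{problem}\label{prob1}
Given a prime $p$, which nonabelian simple groups have a connected non-normal arc-transitive Cayley graph of valency $p$?
\end{problem}

For $p=3$ the answer is $\A_{47}$ \cite{XFWX}, and lists of candidates are known for $p=5$ \cite{DFZ} and $p=7$ \cite{PYL,ZFYW}. For $p\ge11$ and solvable vertex stabilizers, Yin, Feng, Zhou and Chen \cite{YFZC} reduced the possibilities to $\A_5$, $\M_{22}$ and the groups $\A_{pk\ell-1}$ with $k\mid\ell\mid(p-1)$ and $k\equiv\ell\pmod2$. They gave examples for $\A_5$ and $\M_{22}$ and, using a construction from \cite{FMW}, for $k=\ell=1$. The case $p=13$ is also studied in \cite{LZL}.

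Following \cite{YFZC}, we call $(p,\ell,k)$ \emph{conceivable} if it does occur. This means that, for $n=pk\ell$, there is a connected $p$-valent graph $\Ga$ with $\Aut(\Ga)_v$ solvable, on which $\A_n$ is arc-transitive with stabilizer $\ZZ_k\times(\ZZ_p:\ZZ_\ell)$ and its subgroup $\A_{n-1}$ is regular.

\begin{problem}[{\cite[Problem 1.5]{YFZC}}]\label{prob2}
Which triples $(p,\ell,k)$ are conceivable?
\end{problem}

Arbitrary stabilizers were studied by Li and Ma \cite{LM} and by Li and Lu \cite{LL}. The latter paper is the closest to this one. It gives a table of seventeen lines of candidates for the group $G$ and a composition factor of $\Aut(\Ga)$ containing it. Fifteen of the lines consist of classical groups, and twelve of those are families that are not confined to valency $7$. Our first theorem removes these families and replaces the composition factor by a normal subgroup.

\begin{theorem}\label{th1}
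Let $\Ga$ be a connected arc-transitive Cayley graph of a nonabelian simple group $G$, of prime valency $p\ge11$. If $\Ga$ is not normal, then $\Aut(\Ga)$ has an arc-transitive simple normal subgroup $T>G$, and one of the following holds:
\begin{itemize}
\item[\rm(1)] $|G|=p+1$, $\Ga$ is complete and $T=\A_{p+1}$;
\item[\rm(2)] $(G,T,p)=(\A_5,\PSL_2(11),11)$, $(\A_5,\PSL_2(29),29)$ or $(\M_{22},\M_{23},23)$;
\item[\rm(3)] $(G,T)=(\A_{n-1},\A_n)$, where $n=|T_v|$.
\end{itemize}
\end{theorem}

Call $n$ \emph{$p$-realizable} if there is a connected $p$-valent graph on which $\A_n$ is arc-transitive and its subgroup $\A_{n-1}$ is regular. Call $p$ \emph{projective} if $p=(q^d-1)/(q-1)$ for a prime power $q$. The nonabelian simple groups $S$ that are transitive of degree $p\ge 11$, and the indices $f(S)=|N_{\Sy_p}(S):S|$, are as follows.
\[
\begin{array}{c|ccccc}
S&\A_p&\PSL_2(11)&\M_{11}&\M_{23}&\PSL_d(q),\ q=r^f,\ r\text{ prime}\\ \hline
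p&\text{any}&11&11&23&(q^d-1)/(q-1)\\
f(S)&2&1&1&1&f
\end{array}
\]
With $S$ running over the groups of degree $p$ in this list, put
\begin{align*}
\cN(p)={}&\{pm:\ m\mid(p-1)^2,\ m\text{ is odd or }8\mid m\}\\
&\cup\{m|S|:\ m\mid f(S)\}\ \cup\ \{m|S|^2/p:\ m\mid f(S)^2\}.
\end{align*}

Projective primes admit further stabilizers. A \emph{$p$-triple} $(H,B,\vp)$ consists of a group $H$, a subgroup $B$ of index $p$, and $\vp\in\Aut(B)$ with $\vp^2=1$, such that no nontrivial $\vp$-invariant subgroup of $B$ is normal in $H$. It is \emph{even} if either $|B|$ is odd, or $B$ has noncyclic Sylow $2$-subgroups and $4$ divides $|C_B(\vp)|$. Let $\cP(p)$ be the set of orders $|H|$ of those even $p$-triples in which the core $K$ of $B$ in $H$ satisfies $K\cap\vp(K)\ne1$. Such groups $H$ are described by the theorems of Weiss and Trofimov. In particular $\cP(p)$ is finite, and it is empty unless $p$ is projective.

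\begin{theorem}\label{th2}
Let $p\ge11$ be a prime. Every $p$-realizable integer lies in $\cN(p)\cup\cP(p)$. Every member of $\cN(p)$ is $p$-realizable. If $p\notin\{13,17,31,73,127\}$, then so is every member of $\cP(p)$.
\end{theorem}

Complete graphs give case (1) of Theorem~\ref{th1}, and case (2) occurs by \cite[Theorem 1.4]{YFZC}. So we obtain the following answer to Problem~\ref{prob1}.

\begin{corollary}
Let $p\ge11$ be a prime other than $13,17,31,73,127$. A nonabelian simple group $G$ has a connected non-normal arc-transitive Cayley graph of valency $p$ if and only if $|G|=p+1$, or $(G,p)$ is one of $(\A_5,11)$, $(\A_5,29)$, $(\M_{22},23)$, or $G=\A_{n-1}$ with $n\in\cN(p)\cup\cP(p)$.
\end{corollary}

For example, exactly thirteen groups occur in valency $11$. They are $\A_5$ and the groups $\A_{n-1}$ with
\[
n=11,\ 55,\ 275,\ 660,\ 7920,\ 39600,\ 5702400,\ \tfrac{11!}2,\ 11!,\ \tfrac{11!\,10!}4,\ \tfrac{11!\,10!}2,\ 11!\,10!.
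\]
Our answer to Problem~\ref{prob2} has no exceptional primes.

\begin{theorem}\label{th3}
Let $p\ge11$ be a prime and $k\mid\ell\mid(p-1)$. Then $(p,\ell,k)$ is conceivable if and only if either $\ell$ is odd, or $k$ is even and $4\mid\ell$.
\end{theorem}

The necessity is a parity argument, Lemma~\ref{parity}, which is valid for $p=5$ and $7$ too. It excludes the triple $(7,6,2)$, which is reported to be conceivable in \cite{PYL,YFZC}.

For $p\ge 11$ two things are not done here. We give no closed formula for $\cP(p)$, and the following finite question remains.

\begin{problem}
Is every member of $\cP(p)$ $p$-realizable when $p\in\{13,17,31,73,127\}$?
\end{problem}

Section~\ref{pre} collects the results that we quote, several of which depend on the classification of finite simple groups. Theorem~\ref{th1} is proved in Section~\ref{sec3}, starting from the work of Li and Lu. Theorems~\ref{th2} and~\ref{th3} are proved in Section~\ref{sec4}.

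\section{Preliminary}\label{pre}

For an integer $a$ and a prime $r$, we write $a_r$ for the $r$-part of $a$ and put $a_{r'}=a/a_r$.

Let $\Ga$ be a connected $X$-arc-transitive graph of prime valency $p\ge11$, and let $g\in X$ reverse an arc $(v,w)$. Put $H=X_v$ and $B=X_{vw}$, let $K$ be the kernel of $H$ on $\Ga(v)$, and set
\[
N=H/K,\qquad N_0=B/K,\qquad D=K\cap K^g.
\]
Let $S$ be the socle of $N$ and $S_0=S\cap N_0$. Then $g$ normalizes $B$, $g^2\in B$, $X=\langle H,g\rangle$ and $p\nmid|B|$. Moreover $K/D$ is isomorphic to a normal subgroup of $N_0$, which is nontrivial if $K\ne1$.

Every $p$-triple arises in this way, with $g$ inducing $\vp$, from a finite quotient of the amalgamated product $H*_B(B:\ZZ_2)$. We therefore use the same notation for $p$-triples.

Either $N\le\AGL_1(p)$, or $S$ is listed in the Introduction. In both cases $N/S$ is cyclic. By \cite{BGH}, every nonidentity element of a group whose proper quotients are all cyclic belongs to a generating pair, and this applies to $N$.

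We say that $N$ is \emph{projective} if $S=\PSL_d(q)$ with $q=r^f$ and $p=(q^d-1)/(q-1)$. Then $d$ is prime, $(d,q-1)=1$, $f$ is a power of $d$, and $r$ has order $df$ modulo $p$. So $p$ and $r$ determine $d$ and $q$, and $r=2$ if $d=2$. Also $S_0\cong\AGL_{d-1}(q)$. Its translation subgroup $O$ is self-centralizing in $N_0$ and is the only minimal normal subgroup of $N_0$. For all other nonsolvable $N$, the group $N_0$ is almost simple.

Part (1) of the next result is \cite[Propositions 2.6 and 2.7]{YFZC}. Part (2) is contained in the theorems of Weiss \cite{W1,W2} and Trofimov \cite{Tr}.

\begin{proposition}\label{local}
{\rm(1)} If $N$ is solvable, then $D=1$ and $H\cong\ZZ_k\times(\ZZ_p:\ZZ_\ell)$, where $K=\ZZ_k$ and $k\mid\ell\mid(p-1)$.

{\rm(2)} Suppose that $D\neq1$. Then $N$ is projective and $D$ is an $r$-group. If $d=2$, then $(q-1)/3$ divides $|K|$. If $p>127$, then either $|D|\le q^{d(d-1)}$, or $d=3$, $q$ is even and $|D|\le q^{20}$.
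\end{proposition}

In particular, if $N$ is projective and $K\ne1$, then $O_r(H)\ne1$.

\begin{lemma}\label{orders}
If $N$ is nonsolvable, $K\ne1$ and $D=1$, then $|S_0|$ divides $|K|$. Hence $|H|=m|S|^2/p$ with $m\mid f(S)^2$.
\end{lemma}

\begin{proof}
As $[K,K^g]=1$, the normal subgroup $C_H(K)K/K$ of $N$ is nontrivial and so contains $S$. Thus $|S_0|$ divides the order of $C_B(K)$, and of its conjugate $C=C_B(K^g)\ge K$. Now $C/K$ centralizes the nontrivial normal subgroup $K^gK/K$ of $N_0$. If $C\ne K$, then $N$ is projective and $C/K=K^gK/K=O$. This makes $C$ an $r$-group, which is impossible as $S_0$ is not one. So $C=K$. The last claim follows because $|K|$ divides $|N_0|$.
\end{proof}

\begin{proposition}\label{degree}
Let $E$ be a section of a finite subgroup of $\PGL_a(F)$, where $F$ is a field of characteristic $t$. If $E=\A_m$ with $m\ge9$, then $a\ge m-2$. If $E=\PSL_d(q)$, where $t\nmid q$ and $p=(q^d-1)/(q-1)\ge11$ is prime, then $a\ge p-2$.
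\end{proposition}

\begin{proof}
For projective representations of $E$ itself, see \cite[Proposition 5.3.7 and Theorem 5.3.9]{KL} and \cite{GT}. By the Feit--Tits theorem \cite{FT}, it remains to consider the case $a\ge2^b$ with $E\le\Sp_{2b}(2)$. For $\A_m$ we have $2^b\ge2b\ge m-2$. For $\PSL_d(q)$, the prime $p$ divides some $2^i\pm1$ with $i\le b$, so $2^b\ge p-1$.
\end{proof}

The following is taken from \cite[Theorems 1 and 2]{LL}, with some lines of their table merged.\footnote{Their line 11 prints $G_2(Q^2)$ for $G_2(Q)$. We treat alternating $L$ directly, because Lemma 4.1 of the arXiv version of \cite{LL} excludes stabilizers with two nonsolvable composition factors, and Lemma~\ref{product} below shows that these do occur for alternating $L$.} The last column of Table~\ref{tab} gives $I=|\hat L|/|\hat G|$, where a hat denotes the simply connected version of the group.

\begin{proposition}\label{LiLu}
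Let $\Ga$ and $G$ be as in Theorem~\ref{th1}, with $\Ga$ not normal. Then $\Aut(\Ga)$ has an arc-transitive perfect normal subgroup $W$ whose solvable radical $R$ is intransitive and of order prime to $p$, such that $RG<W$ and $L=W/R$ is simple. If $W_v$ is nonsolvable and $L$ is not alternating, then $L$ and $G$ are as in Table~\ref{tab}, where $p=(q^d-1)/(q-1)$ and $q,Q$ are powers of one prime $r$.
\end{proposition}

\begin{table}[ht]
\[\footnotesize
\begin{array}{c|l|l|l|l}
&L&G&\text{Conditions}&I\\ \hline
1&\PSU_{2m}(Q)&\PSU_{2m-1}(Q)&q=Q^m,\ d=2,\ m\ge2&Q^{2m-1}(q^2-1)\\
2&\Omega_{2m+1}(Q)&\POm^-_{2m}(Q)&q^d=Q^m,\ d\text{ odd},\ m\ge3&Q^m(q^d-1)\\
3&\POm^+_{2m}(Q)&\Omega_{2m-1}(Q)&q^d=Q^m,\ m\ge4&Q^{m-1}(q^d-1)\\
4&\Sp_{2m}(Q)&\Omega^-_{2m}(Q)&q^d=Q^m,\ r=2,\ m\ge2&Q^m(q^d-1)\\
5&\Sp_6(Q)&G_2(Q)&q=Q^2,\ d=2&Q^3(q^2-1)\\
6&\PSL_m(Q)&\PSL_{m-1}(Q)&q^d=Q^m,\ d\text{ odd},\ m>d&Q^{m-1}(q^d-1)\\
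7&\POm^+_{2m}(Q)&\POm^-_{2m-2}(Q)&q^d=Q^m,\ d\text{ odd},\ m\ge5,&Q^{2m-2}(q^d-1)(Q^{m-1}-1)\\
&&&r=2\text{ or }d=m&\\
8&\Omega^-_{10}(Q)&\PSU_5(Q)&q=Q^4,\ d=2&Q^{10}(q^2-1)(Q^3-1)\\
9&\Sp_6(Q)&\SL_2(Q^3)&q=Q^2,\ d=2&q^3(q^2-1)(q-1)\\
10&\PSL_{d+1}(q)&\text{various}&d\text{ odd}&
\end{array}
\]
\caption{The classical candidates of Li and Lu for $p\ge11$}\label{tab}
\end{table}

Exact factorizations of almost simple groups were classified by Li, Wang and Xia \cite[Theorem 1.2]{LWX} and by Burness and Li \cite[Theorem 3]{BL}.

\begin{proposition}\label{exact}
Let $X=YZ$ be almost simple with socle $X_0$, where $Y\cap Z=1$ and neither factor contains $X_0$. Up to interchanging $Y$ and $Z$, one of the following holds:
\begin{itemize}
\item[\rm(a)] $X_0=\A_m$ and $Z=\A_{m-1}$ or $\Sy_{m-1}$;
\item[\rm(b)] $X_0=\A_m$, $Y\le\AGaL_1(m)$ is $2$-homogeneous, and $\A_{m-2}\unlhd Z\le\Sy_{m-2}\times\Sy_2$;
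\item[\rm(c)] $X_0=\PSL_m(Q)$, $Y\cap X_0$ normalizes a Singer subgroup, and $Q^{m-1}:\SL_{m-1}(Q)\unlhd Z\cap X_0$;
\item[\rm(d)] $X_0=\Sp_{2m}(Q)$ with $Q$ even and $m\ge3$, $Y$ is solvable, and $Z\cap X_0=\Omega^-_{2m}(Q)$;
\item[\rm(e)] $Y$ is solvable and $(X,Y,Z)$ is in the finite list \cite[Table 4]{BL};
\item[\rm(f)] $Y,Z$ are nonsolvable and $(X,Y,Z)$ is in Rows $2$--$23$ of \cite[Table 1.1]{LWX}.
\end{itemize}
The simple groups $\PSU_4(4)$, $\Sp_6(4)$ and $\Omega_8^+(4)$ do not occur as $X$ with both factors nonsolvable.
\end{proposition}

Our last quotation is a consequence of a theorem of Guralnick and Magaard \cite{GM}.

\begin{proposition}\label{fix}
Let $X$ be a primitive group whose degree $n$ is not a proper power. If a nonidentity element fixes more than $4n/7$ points, then $X$ is $\A_m$ or $\Sy_m$ acting on $a$-subsets, for some $1\le a<m/2$.
\end{proposition}

\section{Proof of Theorem~\ref{th1}}\label{sec3}

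If $\Aut(\Ga)_v$ is solvable, the theorem follows from \cite[Theorem 1.3]{YFZC}. So we work under the following hypothesis.

\medskip
\noindent{\bf Assumption:} $\Ga$ is not normal, $\Aut(\Ga)_v$ is nonsolvable, and $W,R,L$ are as in Proposition~\ref{LiLu}. The symbols $H,B,K,N,S,g$ refer to the group $W$.
\medskip

By Proposition~\ref{local}(1), $\Aut(\Ga)_v$ induces a nonsolvable group on $\Ga(v)$, and so its transitive normal subgroup $N$ is nonsolvable. As $G$ is simple, $\Ga$ is not bipartite. Hence $R$ is semiregular, and $L$ acts arc-transitively on the $p$-valent quotient graph $\Ga_R$, with stabilizer isomorphic to $H$ \cite[Proposition 2.8]{YFZC}. Identifying $G$ and $H$ with their images in $L$, we have
\begin{equation}\label{basic}
L=GH=\langle H,N_L(B)\rangle,\qquad |H|=|L:G|\,|R|.
\end{equation}
In $L$, the intersection of $G$ and $H$ has order $|R|$.

Let $F$ be a noncentral chief factor of $W$ inside $R$. Since $W$ is perfect and $R$ is solvable, $C_W(F)\le R$. Thus $H$ acts faithfully on $F$, and $L$ is a section of $\Aut(F)$.

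Suppose that all such factors are $r$-groups. Then $R$ has a normal $t$-complement for each prime $t\ne r$, and hence a normal Sylow $r$-subgroup $R_1$. The group $R/R_1$ is hypercentral in the perfect group $W/R_1$, so it is central. In this situation
\begin{equation}\label{mult}
|R|_{r'}\ \text{ divides the order of the Schur multiplier of }L.
\end{equation}

\begin{lemma}\label{char}
Suppose that $L$ is in Table~\ref{tab}, and let $\zeta=|Z(\hat G)|$. Then $S=\PSL_d(q)$. In Rows $1$--$9$, $|H|_{r'}$ divides $\zeta I$.
\end{lemma}

\begin{proof}
Write $q^d=r^o$, so that $o<2\log_2p$. In each row the natural module of $L$ has dimension at most $2o+1$. If $S\ne\PSL_d(q)$, then $S$ is $\A_p$ or a projective group in another characteristic, so this dimension is at least $p-2$ by Proposition~\ref{degree}. That is impossible for $p\ge31$, and also for $p=13$, where $o=3$.

For $p=17$ it leaves $S=\A_{17}$ and $L=\Omega_{16}^+(2)$ or $\Sp_{16}(2)$. Here $|H|$ divides $17!\,16!$, which is not divisible by $t^{15}$ for any odd prime $t$. By Proposition~\ref{degree} every factor $F$ as above is a $2$-group. Then \eqref{basic} and \eqref{mult} give $|H|_{2'}=255$, a contradiction. Hence $S=\PSL_d(q)$.

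Suppose that a factor $F$ is a $t$-group with $t\ne r$. Then $t\ne p$, and Propositions~\ref{local} and~\ref{degree} give
\[
2^{p-2}\le|F|\le|H|_t\le(|N||N_0|)_t\le f^2q^{d(d-1)}.
\]
This is false for $p=13,17,31$ by direct calculation. It is false for $p\ge73$ because the right side is less than $p^{d+2}$ and $d<1+\log_2p$. So \eqref{mult} holds. The $r'$-part of the multiplier of $L$ has order $|Z(\hat L)|$, and the result follows from \eqref{basic}.
\end{proof}

\begin{lemma}\label{classical}
The group $L$ is alternating.
\end{lemma}

\begin{proof}
Otherwise $L$ is in Table~\ref{tab}, and Lemma~\ref{char} applies.

\smallskip
\noindent{\bf Case 1:} Rows 1--9 with $d$ odd.

Put $\pi=\prod_{i=2}^{d-1}(q^i-1)$, so that $\pi(q^d-1)$ divides $|H|_{r'}$. In Rows 2, 3, 4 and 6 we get $\pi\le\zeta\le\max\{4,q-1\}$, which is false as $(d,q)\ne(3,2)$. In Row 7, $\pi$ divides $\zeta(Q^{m-1}-1)<4q^d$. This forces $d=3$, and so $r=2$ and $\zeta=1$. Then $Q^{2m/3}-1$ divides $Q^{m-1}-1$, which is impossible because $2m/3<m-1<4m/3$.

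\smallskip
\noindent{\bf Case 2:} $d=2$.

Here $q=2^f\ge16$ and $f$ is a power of $2$. A Hall $2'$-subgroup of $B$ embeds in $N_0\times N_0$, and so in $\ZZ_{q-1}^2$. Recall that $|L:G|$ divides $|H|$.

In Row 8, every prime divisor of $Q^2+Q+1$ therefore divides $Q^8-1$, hence divides $Q-1$, and so equals $3$. But $Q^2+Q+1$ exceeds $3$ and is not divisible by $9$. In Row 9, $\Sp_6(Q)$ would contain $\ZZ_{Q^2-1}^2$ with $Q\ge4$. But its abelian subgroups of odd order lie in maximal tori, which have order at most $(Q+1)^3$.

In Rows 1, 3, 4 and 5, $|K|_{2'}$ divides $\zeta$. Here $\zeta=(2m-1,Q+1)$ in Row 1 and $\zeta=1$ otherwise, so $\zeta<(q-1)/3$. By Proposition~\ref{local} and Lemma~\ref{orders}, $K=1$. Hence
\[
q^{3/2}\le I_2\le|H|_2\le qf.
\]
It follows that $q=16$ and that $L$ is $\PSU_4(4)$, $\Omega_8^+(4)$ or $\Sp_6(4)$. Then $|H|\le|\PGaL_2(16)|=|L:G|$, so the factorization $L=GH$ is exact. This contradicts Proposition~\ref{exact}.

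\smallskip
\noindent{\bf Case 3:} Row 10.

Let $V=\mathbb F_q^{d+1}$. We show that $H$ and $N_L(B)$ preserve a common nonzero proper subspace, contrary to \eqref{basic}. An element of order $p$ in $H$ has irreducible constituents of dimensions $1$ and $d$ on $V$.

Suppose that $O_r(H)\ne1$. Then $H$ is reducible, and by duality we may assume that it fixes a projective point. The group $O_r(H)$ lies in the unipotent radical of the stabilizer of this point. It is the whole radical, since an element of order $p$ acts irreducibly on the radical. As $S=\PSL_d(q)$, the group $B$ contains a Sylow $r$-subgroup $U$ of $L$. By the Frattini argument $N_L(B)\subseteq BN_L(U)$, which fixes the same point.

Suppose that $O_r(H)=1$. Then $K=1$ and $S=\SL_d(q)\unlhd H$. The nontrivial irreducible $S$-modules in characteristic $r$ of dimension at most $d+1$ are twists of the natural module or its dual \cite[Proposition 5.4.11]{KL}. They have trivial first cohomology because $d\ge3$ and $(d,q)\ne(3,2)$ \cite{Bell}. So $H$ preserves a decomposition $V=V_1\oplus V_d$ into subspaces of dimensions $1$ and $d$. The subgroup $B^\circ$ generated by the $r$-elements of $B$ is the stabilizer in $S$ of a nonzero vector of $V_d$ or of its dual. Accordingly $[V,B^\circ]=V_d$ or $C_V(B^\circ)=V_1$, and $N_L(B)$ preserves this subspace.
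\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
By Lemma~\ref{classical}, $L=\A_m$ with $m\ge p\ge11$. If $R$ contains a noncentral chief factor of $W$, of characteristic $t$, then $t^{m-2}$ divides $|R|$ by Proposition~\ref{degree}. The graph $\Ga_R$ has odd valency and hence even order, so $2|R|$ divides $|G|$. Thus $4t^{m-2}$ divides $m!$, which is false. Hence $R$ is hypercentral in $W$, and $W$ is $\A_m$ or its double cover. In the double cover, a product of two disjoint transpositions lifts to elements of order $4$. So $R=1$ as soon as the image of $G$ or of $H$ contains such a permutation.

By \cite[Theorem D]{LPS}, for some $1\le k\le5$ one of $G,H$ lies between $\A_{m-k}$ and $\Sy_{m-k}\times\Sy_k$. In particular $R=1$, and we take $T=W$.

Suppose first that this factor is $G$. Then $G=\A_{m-k}$ and $H$ is sharply $k$-transitive. If $k=1$ we have (3). If $k=2$, the only possible nonabelian composition factor of $H$ is $\A_5$, contrary to $p\ge11$. If $k\ge3$, then $H$ is almost simple by the theorems of Zassenhaus and Jordan, so $H=N$. Comparing with the list of groups of degree $p$, we find that $m=p$ and that $(H,B)$ is $(\SL_2(q),\AGL_1(q))$ or $(\M_{11},\M_{10})$. Then $N_L(B)\le\AGaL_1(q)$ or $N_L(B)=B$, respectively. In both cases $N_L(B)$ normalizes $H$, contrary to \eqref{basic}.

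Now suppose that the factor is $H$. Then $S=\A_{m-k}$, so $m-k=p$, and $B$ is the stabilizer in $H$ of a point $\omega$ in the $H$-orbit $\Sigma$ of length $p$. Since $K$ embeds in $\Sy_k$, Lemma~\ref{orders} gives $K=1$. If $H\cong\Sy_p$, the union of the $B$-orbits of length $2$ is nonempty and invariant under $\langle H,g\rangle=L$, which is impossible. So $H=\A_p$. Then $\langle H,g\rangle$ preserves $\Sigma\cup\{\omega^g\}$. Hence $m=p+1$, and (1) holds.
\end{proof}

\section{Proofs of Theorems~\ref{th2} and~\ref{th3}}\label{sec4}

We start with the necessary condition. As a permutation of $B$, an automorphism $\vp$ with $\vp^2=1$ has sign ${\rm sgn}(\vp)=(-1)^{(|B|-|C_B(\vp)|)/2}$. Recall also that a regular permutation group consists of even permutations if and only if its Sylow $2$-subgroups are trivial or noncyclic.

\begin{lemma}\label{parity}
Suppose that $T=\A_n$ is arc-transitive, and $\A_{n-1}$ is regular, on a connected $p$-valent graph. Then $H=T_v$ has order $n$ and belongs to an even $p$-triple. If $H=\ZZ_k\times(\ZZ_p:\ZZ_\ell)$ belongs to an even $p$-triple, then either $\ell$ is odd, or $k$ is even and $4\mid\ell$.
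\end{lemma}

\begin{proof}
The group $H$ is regular on $\{1,\dots,n\}$, so $B$ has $p$ regular orbits there. The edge stabilizer contains $B$ with index $2$, and it preserves one of these orbits because $p$ is odd. Its stabilizer of a point in that orbit is generated by an involution $g\notin B$. Let $\vp$ be the automorphism of $B$ induced by $g$. Then $(H,B,\vp)$ is a $p$-triple.

Let $|B|$ be even. As $H\le\A_n$, the Sylow $2$-subgroups of $B$ are noncyclic. On a pair of $B$-orbits that it interchanges, $g$ is a product of $|B|$ transpositions, and so is even. On an orbit $\omega^B$ that it preserves, $g$ acts as $\omega^b\mapsto\omega^{c\vp(b)}$ for some $c\in B$, and this has sign ${\rm sgn}(\vp)$. The number of preserved orbits is odd and $g\in\A_n$, so ${\rm sgn}(\vp)=1$. Since $4$ divides $|B|$, it divides $|C_B(\vp)|$.

For the last claim let $\ell$ be even. As $B=\ZZ_k\times\ZZ_\ell$, also $k$ is even. If $4\nmid\ell$, then the Sylow $2$-subgroup of $B$ has order $4$ and is centralized by $\vp$. So $\vp$ fixes a central involution of $H$, a contradiction.
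\end{proof}

For the converse we work in the regular representation of $H$. This is the usual source of examples (see \cite{FMW,PYL,LL}), and the difficulty is to control the group generated.

Fix an even $p$-triple $(H,B,\vp)$ with $p\ge11$, and put $n=|H|$. Let $x\in H$ have order $p$, and let $P=\langle x\rangle$. The group $H$ acts on the left on $\ZZ_p$, where $u(j)=i$ means $ux^jB=x^iB$. The kernel is $K$, the stabilizer of $0$ is $B$, and $x(j)=j+1$. For $U\le H$ let $\bar U$ be the induced group on $\ZZ_p$.

Choose an involution $\s$ of $\ZZ_p$ and elements $a_i\in B$ such that $a_{\s i}=\vp(a_i)^{-1}$, with $a_i=1$ whenever $\s i=i$. It suffices to name one $a_i$ for each transposition of $\s$; if none is named, both are $1$. Define a permutation $g$ of the set $H$ by
\[
g:\ x^ib\longmapsto x^{\s i}a_i\vp(b)\qquad(i\in\ZZ_p,\ b\in B).
\]
Identify $H$ with its right regular representation, and put $X=\langle H,g\rangle$. Then $g$ is an involution that normalizes $B$ and induces $\vp$ on it. We have $H\le\Alt(H)$, and if $\s$ has $\tau$ transpositions, then
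\begin{equation}\label{sign}
{\rm sgn}(g)=(-1)^{\tau|B|}\,{\rm sgn}(\vp).
\end{equation}
In particular $g$ is even when $|B|$ is even.

If $X=\Alt(H)$, then $H\cap H^g=B$. So the coset graph ${\sf Cos}(X,H,HgH)$ is connected, $p$-valent and $X$-arc-transitive, and a point stabilizer $\A_{n-1}$ is regular on its vertices. \emph{Thus $n$ is $p$-realizable, with stabilizer $H$, whenever $X=\Alt(H)$.}

For $u\in H$, $j\in\ZZ_p$ and $i=u(j)$, put
\begin{equation}\label{sec}
u^{(j)}=x^{\s i}a_i\,\vp(x^{-i}ux^j)\,a_j^{-1}x^{-\s j}.
\end{equation}
This is the image of $ux^j$ under $g$, multiplied by the inverse of the image of $x^j$. Call $U\le H$ \emph{closed} if $u^{(j)}\in U$ for all $u\in U$ and all $j$.

\begin{lemma}\label{closed}
If $1$ and $H$ are the only closed subgroups, then $X$ is primitive. If $U\ne1$ is closed, then $\bar U\ne1$ and $\s$ permutes the orbits of $\bar U$.
\end{lemma}

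\begin{proof}
A block system of $H$ consists of the right cosets of a subgroup, and this subgroup is closed if $g$ preserves the system. Since $u^{(j)}$ maps $\s j$ to $\s u(j)$, the orbits of a closed subgroup are permuted by $\s$.

Finally let $U\le K$ be closed. Its normal closure $U^*\le K$ is generated by the $B$-conjugates of the groups $x^{-j}Ux^j$. By \eqref{sec}, $\vp$ maps these into $U^*$. So $U^*=1$.
\end{proof}

\begin{lemma}\label{faithful}
If $K=1$ and $\vp=1$, then $g$ can be chosen so that $X=\Alt(H)$.
\end{lemma}

\begin{proof}
Take $\s=(0\,1)(2\,3)$, so that $g$ is even, and put $\Theta=\{0,1,2,3\}$. If $H=P$, this is the example of \cite{FMW}, and $X=\A_p$. Assume $H\ne P$.

We first find $z$ with $\langle x,z\rangle=H$, $z(2)=3$ and $|\Theta\cap z(\Theta)|\le2$. Take $z_0$ with $\langle x,z_0\rangle=H$, and put $\delta_j=z_0(j+1)-z_0(j)$ and $J=\{1,2,3\}$. The element $z=x^{3-z_0(j)}z_0x^{j-2}$ is suitable unless at least two of the conditions
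\[
\delta_{j-1}\in J,\qquad\delta_{j-1}+\delta_{j-2}\in J,\qquad\delta_j\in-J
\]
hold. Suppose that this happens for all $j$. If some $\delta_{j-1}\notin J$, then $\delta_j\in-J$. By induction all the $\delta_i$ lie in $-J$, and the first two conditions both fail because $p\ge11$. So all the $\delta_i$ lie in $J$, and as integers any two consecutive ones have sum at most $3$. Their total is a multiple of $p$, so they all equal $1$. Then $z_0\in P$, a contradiction.

Put $a_2=x^{-3}zx^2$. Then \eqref{sec} reads $u^{(j)}=c_iuc_j^{-1}$, where $(c_0,c_1,c_2,c_3)=(x,x^{-1},z,z^{-1})$ and the other $c_i$ are $1$.

Let $U\ne1$ be closed. If the $U$-orbit of some $i\in\Theta$ is not contained in $\Theta$, then $c_i\in U$. So $x\in U$ implies $z\in U$. Also $z\in U$ implies $x\in U$, since $z$ moves $0$ or $1$ out of $\Theta$. Hence either $U=H$ or $U$ preserves $\Theta$.

Suppose that $U$ preserves $\Theta$. If $u\in U$ and $u(0)=i$, then $c_iux^{-1}\in U$, and so $u(\Theta-1)=c_i^{-1}(\Theta)$. Since $|\Theta\cap(\Theta-1)|=3$, we get $i\ne2,3$. Thus the orbit of $0$ lies in $\{0,1\}$. If $i=1$, then $u(\Theta-1)=\Theta+1$ and so $u(3)=0$, a contradiction. So $U$ fixes $0$. Then $x$ normalizes $U$, whence $U$ fixes every point, again a contradiction. Therefore $X$ is primitive.

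The involution $g$ fixes $(p-4)n/p>4n/7$ points. By Proposition~\ref{fix}, $X$ is $\A_m$ or $\Sy_m$ on $a$-subsets. Suppose that $a\ge2$. Then $H$ is regular on $a$-subsets, and its socle is $\ZZ_p$ or a nonabelian simple group. By the classification of $a$-homogeneous groups that are not $a$-transitive \cite{Ka}, we get $a=2$, $m=p$ and $|B|=(p-1)/2$. So $g$ moves exactly $2(p-1)$ pairs. But a product of $t$ disjoint transpositions in $\Sy_p$ moves $2t(p-t-1)\ne2(p-1)$ pairs. Hence $a=1$.
\end{proof}

When $K\ne1$ we use a different argument to pass from primitivity to the alternating group.

\begin{lemma}\label{prim}
Suppose that $K\ne1$ and $X$ is primitive. If $n=513$, suppose also that $g$ fixes more than $9$ points. Then $X\ge\Alt(H)$.
\end{lemma}

\begin{proof}
We have $n_p=p<n$. By the O'Nan--Scott theorem, $X$ is almost simple, or it has socle $E_1\times E_2$ with $E_1\cong E_2$ simple of order $n$.

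Consider the second case, and put $H_i=H\cap E_i$. If some $H_i$ is trivial, then $H\cap E_1E_2$ embeds in $E_1$ with index at most $2|\Out(E_1)|$. Among nonabelian simple groups, only $\A_6$ and $\PSL_3(4)$ have a proper subgroup of such small index \cite[\S\S5.1, 5.2]{KL}, and their orders are prime to $p$. So $H$ is simple, contrary to $K\ne1$.

Thus $H_1,H_2\ne1$. If $p\nmid|H_i|$, then $H_i\le K$. This cannot hold for both $i$, for then $H_1H_2\le B$ would be normalized by $H$ and $g$. So we may assume that $p$ divides $|H_1|$ and $H_2\le K$. Then $H=H_1B$ normalizes each $E_i$, and $g$ interchanges them because it does not normalize $H_2$. Now $H_1\times H_1^g$ is normalized by $H_1$, $B$ and $g$. Hence $H_1=E_1=H$, a contradiction.

So $X$ is almost simple, with socle $X_0$, say. If $X_1$ is a point stabilizer, then $X=HX_1$ is exact and $X_1$ is maximal. We apply Proposition~\ref{exact}. If $X_1=Z$ in case (a), the lemma holds, so we assume otherwise.

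Suppose that $H$ is nonsolvable. Then $H/K$ is a nonsolvable transitive group of prime degree $p\ge11$, and $K$ maps onto a nontrivial normal subgroup of its point stabilizer. By inspection, no group $Z$ in (a), (b), (d) or (e), and no factor in (f), has this form. In (c) we have $H=Z$ and $m\ge3$. By Zsigmondy's theorem there is a prime $t$ dividing $(Q^m-1)/(Q-1)$ but not $m|\Out(X_0)|$; take $t=7$ if $Q^m=64$. Then $X_1\cap X_0$ has a nontrivial normal Sylow $t$-subgroup, which lies in the Singer subgroup. By maximality, $X_1$ contains the whole Singer normalizer in $X_0$. So it contains the map $\xi\mapsto\xi^{Q^2}$ of $\mathbb F_{Q^m}$. This map is nontrivial, has determinant $1$, and fixes a nonzero vector and a nonzero linear form. It is therefore conjugate to an element of $H$, contrary to the regularity of $H$.

Suppose that $H=\ZZ_k\times(\ZZ_p:\ZZ_\ell)$ with $k>1$. By Lemma~\ref{parity}, $H$ has a noncyclic abelian Sylow subgroup other than $\ZZ_2^2$. It has no self-centralizing normal subgroup of prime power order, which excludes (b), and (c) with $H=Z$. In (d) the factor $Z$ is not maximal.

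In (c) with $H=Y$, the group $H$ is regular on the points or hyperplanes of a projective space. Its preimage in ${\sf\Gamma L}_m(Q)$ is regular on nonzero vectors or forms, and so is a Frobenius complement. The Sylow subgroups of $H$ are then quotients of cyclic or generalized quaternion groups, a contradiction.

In (e), a solvable factor with a normal Sylow subgroup of prime order $p\ge11$ and with a noncyclic Sylow subgroup occurs only in Cases 24 and 30 of the table. In both cases $p=19$. In Case 30 the factor has an element of order $27$, and $H$ does not. In Case 24, $X_0=\PSU_3(8)$ acts on its $513$ isotropic points, and an involution fixes at most $9$ of them.
\end{proof}

We now define the triples needed for the rest of $\cN(p)$. Let $N$ be a transitive group on $\ZZ_p$ containing $x:j\mapsto j+1$. Let $S$ be its socle and let $S\le M\le N$. A subscript $0$ denotes the stabilizer of $0$. Put
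\begin{equation}\label{std}
H=\{(y,z)\in N\times N_0:\ yz^{-1}\in M\},\qquad B=H\cap(N_0\times N_0),\qquad\vp(y,z)=(z,y).
\end{equation}
This is a $p$-triple with $K=1\times M_0$, $|H|=|N||M_0|$ and $C_B(\vp)\cong N_0$. We identify $x$ with $(x,1)$ and write $a_i=(\alpha_i,\beta_i)$. For $i=y(j)$, formula \eqref{sec} becomes
\begin{equation}\label{sec2}
(y,z)^{(j)}=\big(x^{\s i}\alpha_iz\alpha_j^{-1}x^{-\s j},\ \beta_ix^{-i}yx^j\beta_j^{-1}\big).
\end{equation}

\begin{lemma}\label{solvable}
In \eqref{std}, let $N=\ZZ_p:\ZZ_\ell$ and $M=\ZZ_p:\ZZ_k$ with $k>1$. Suppose that $\ell$ is odd, or that $k$ is even and $4\mid\ell$. Then the triple is even, and $g$ can be chosen so that $X=\Alt(H)$.
\end{lemma}

\begin{proof}
Here $H\cong\ZZ_k\times(\ZZ_p:\ZZ_\ell)$ and $|C_B(\vp)|=\ell$, so the triple is even. Regard $N_0=\langle\lambda\rangle$ and $M_0=\langle\mu\rangle$ as subgroups of $\ZZ_p^*$. Consider two choices:
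\begin{itemize}
\item[(I)] $\s=(0\,1)(2\,3)$, $a_0=(\mu,1)$ and $a_2=(\lambda,\lambda)$;
\item[(II)] $\s=(0\,1)$ and $a_0=(\lambda\mu,\lambda\mu^{-1})$, allowed only if $\ell$ is odd.
\end{itemize}
By \eqref{sign}, one of them makes $g$ even. In both, the $a_i$ generate $B$, and $\alpha_i\ne\beta_i$ exactly when $i\in\{0,1\}$. Also $g$ fixes at least $p-4$ points, and $p=19$ if $n=513$. By Lemmas~\ref{closed} and~\ref{prim}, it suffices to show that a closed subgroup $U\ne1$ equals $H$.

If $\bar U$ is transitive, then $x\in U$. So $U$ contains $(x^{i-4})^{(4)}=x^{\s i}a_ix^{-4}$ for every $i$, and $U=H$.

Otherwise $\bar U$ has a unique fixed point $e$, and $\s e=e$. Let $(y,z)\in U$, with $y(j)=e+\kappa(j-e)$. As $p\ge11$, there is $j\ne e$ such that $\s$ fixes $j$ and $y(j)$. The first coordinate of $(y,z)^{(j)}$ fixes $e$, which gives $z=\kappa$. So in every element of $U$ the second coordinate is the multiplier of the first.

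Applying this to \eqref{sec2} for arbitrary $j$, we see that $\alpha_i/\beta_i$ is constant on $\bar U$-orbits. Hence $\{0,1\}$ is an orbit, and $\bar U$ is generated by $y:j\mapsto1-j$. In (I), $\s$ maps the orbit $\{2,-1\}$ to $\{3,-1\}$, which is not an orbit. In (II), the first coordinate of $(y,-1)^{(0)}$ maps $1$ to $0$, so it equals $y$. Its multiplier is $-\alpha_1/\alpha_0=-\lambda^{-2}$. Thus $\lambda^2=1$, although $\ell>1$ is odd. Both cases are contradictory.
\end{proof}

\begin{lemma}\label{product}
If $N$ is nonsolvable in \eqref{std}, then the triple is even, and $g$ can be chosen so that $X=\Alt(H)$.
\end{lemma}

\begin{proof}
The group $N_0$ contains a Sylow $2$-subgroup of $N$, which is noncyclic. So the triple is even, and so is $g$.

Take a nonsquare $\varepsilon\ne-1$ in $\ZZ_p$. Put $\s0=0$ and $\s j=\varepsilon/j$ for $j\ne0$, so that $0$ is the only fixed point of $\s$. Choose $\alpha\in N_0$ with $\langle x,\alpha\rangle=N$, and $\mu\in M_0$ with $M=S\langle\mu\rangle$.
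\begin{itemize}
\item If $p\ge17$, take $w\notin\{0,\pm1,\pm\varepsilon\}$. Put $a_1=(\alpha,\alpha)$, $a_w=(\mu,1)$ and $\Theta=\{1,\varepsilon,w,\varepsilon/w\}$.
\item If $p\le13$, then $|N:S|\le2$. Put $a_1=(\alpha,\alpha)$ if $M=S$ and $a_1=(\alpha,1)$ otherwise, and put $\Theta=\{1,\varepsilon\}$.
\end{itemize}
In both cases $a_i=1$ for $i\notin\Theta$, the $a_i$ generate $H$ modulo $S\times S_0$, and $-1\notin\Theta$. Moreover
\begin{equation}\label{count}
(p-2|\Theta|)(p-2|\Theta|-1)>4(p-1).
\end{equation}
Let $U\ne1$ be closed, and put $V=\{y:(y,1)\in U\}$. It suffices to show that $U=H$.

\smallskip
\noindent{\bf Claim:} $V\ne1$.

Suppose that $V=1$, and let $u=(y,z)\in U$. Choose $j$ with $j,y(j)\notin\Theta$, and write $u^{(j)}=(y',z')$. Then choose $b\ne0$ such that $j'=\s j+b$ satisfies $j',y'(j')\notin\Theta$. Two applications of \eqref{sec2} give
\[
(u^{(j)})^{(j')}=\big(x^{A}yx^{-C},\ x^{-z(b)}zx^b\big),\qquad C=\s(\s j+b)-j,
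\]
for some $A\in\ZZ_p$. By \eqref{count}, some $b$ occurs with at least five values of $j$. The five resulting elements of $U$ have the same second coordinate, so they are equal.

Put $\xi=\s j$. Unless $\xi\in\{0,-b\}$, we have $C=-\varepsilon b/(\xi(\xi+b))$. So $C$ takes each value at most four times, and two of our five values of $C$ differ. It follows that $y$ normalizes $P$. Thus $\bar U\le\AGL_1(p)$. Since $y'\in PzP$, all second coordinates of elements of $U$ normalize $P$ as well.

The element $\alpha$ does not normalize $P$. So by \eqref{sec2}, no element of $U$ maps a point outside $\Theta$ to $1$. Hence the orbit $\Lambda$ of $1$ lies in $\Theta$. In particular $\bar U$ is intransitive. It has a unique fixed point, which is fixed by $\s$ and so is $0$. Therefore $\Lambda$ is a nontrivial subgroup of $\ZZ_p^*$. As $-1\notin\Theta$, we get $|\Lambda|=3$. The orbit $\s\Lambda$ also lies in $\Theta$, so it equals $\Lambda$, and $\s$ fixes a point of $\Lambda$. This contradiction proves the Claim.

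\smallskip
By \eqref{sec2}, the map $u\mapsto u^{(j)}$ embeds $U\cap K$ in $V_{\s j}\times1$, and embeds $V_j\times1$ in $U\cap K$. So all point stabilizers $V_j$ have the same order. As $p$ is prime, $V$ is transitive.

Take a $p$-cycle $y\in V$, and $j$ with $j,y(j)\notin\Theta$. The first coordinate of $(y,1)^{(j)}$ is a nonidentity power of $x$, so $P\le\bar U$. Since $V$ is a transitive normal subgroup of $\bar U$, it contains $P$. Thus $x\in U$, and $U$ contains $(x^i)^{(0)}=x^{\s i}a_i$ for all $i$. Hence $\bar U=N$ and $V\ge S$. Finally $(y,1)^{(0)}=(1,y)$ for $y\in S_0$. So $U$ contains $S\times S_0$ and all the $a_i$, and $U=H$.
\end{proof}

For the triples that define $\cP(p)$ we choose $g$ at random.

\begin{lemma}\label{random}
Let $(H,B,\vp)$ be an even $p$-triple with $D\ne1$ and $p>127$. Then $g$ can be chosen so that $X=\Alt(H)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{local}, $\PSL_d(q)\le N\le N^*=\PGaL_d(q)$ and $p\ge257$. As $|B|$ is even, every choice of $g$ is even. So it suffices to find a choice for which only $1$ and $H$ are closed. Put $m=(p-1)/2$.

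\smallskip
\noindent{\bf Step 1:} Parameters.

We need numbers $s,\kappa,l,h,\eta$ with the following properties. Each nonidentity element of $N^*$ moves at least $s$ points, $\kappa!>|N^*|$, and $|H|\le p^h$. The orders of $N^*$ and $H$ have at most $l$ and $\eta$ prime factors respectively, counted with multiplicity.

By Proposition~\ref{local}, $|H|$ divides $|D||N||N_0|$. This is less than $p^{3d+2}$, except that for $d=3$ and $q$ even the bound is $p^{18}$. Also $|N^*|<p^{d+2}$ and $d<\theta+1$, where $\theta=\log_2p$. A nonidentity linear element fixes at most $(p-1)/q+1$ points, and a nonlinear one fixes at most as many points as lie in a geometry over a proper subfield. The projective primes between $128$ and $4096$ come from
\[
(d,q)=(2,256),\ (3,17),\ (3,27),\ (7,3),\ (3,41),\ (5,7),\ (3,59).
\]
So we may take the following values.
\[\small
\begin{array}{c|ccccc}
p&s&\kappa&l&h&\eta\\ \hline
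257&240&12&15&8&46\\
307&288&14&15&11&36\\
757,1093,1723,2801,3541&728&24&41&23&124\\
p>4096&m&\lfloor\theta^2+3\theta\rfloor&\lfloor\theta^2+3\theta\rfloor&3\theta+5&\lfloor3\theta^2+5\theta\rfloor
\end{array}
\]
In every row,
\begin{equation}\label{ineq}
3s\ge6\kappa+16l+32h+32\qquad\text{and}\qquad m\ge2\eta+3.
\end{equation}

Let $\s$ be a random involution fixing only $0$. It has $\kappa$ transpositions in common with a given permutation with probability at most
\[
\binom m\kappa\prod_{i=0}^{\kappa-1}\frac1{2m-2i-1}\le\frac1{\kappa!}.
\]
So we can fix $\s$ having fewer than $\kappa$ transpositions in common with each element of $N^*$. For each transposition of $\s$, choose one $a_i$ uniformly in $B$, independently. Then $a_{\s i}$ is uniform too, and $a_0=1$.

\smallskip
\noindent{\bf Step 2:} If $J\le N$ is intransitive and moves $j$, then $|N_j:J_j|\ge\sqrt p$.

Let $O$ be the translation subgroup of $S_j\cong\AGL_{d-1}(q)$, and take a subgroup $O:C\cong\AGL_1(q^{d-1})$ of $S_j$. Suppose that $O_1=J\cap O\ne O$. The image $C_1$ of $J\cap OC$ in $C$ is semiregular on the nonidentity elements of $O/O_1$, so $|C_1|<|O:O_1|$. Hence $J\cap OC$ has index greater than $|C|$ in $OC$, and $|N_j:J_j|\ge q^{d-1}\ge\sqrt p$.

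Suppose that $O\le J$. Then $d\ge3$, and the $J$-orbit of $j$ is the union of some but not all of the lines through $j$. So $|N_j:J_j|$ is at least the smallest index of a proper subgroup of $\PSL_{d-1}(q)$. For $p>127$ this index is $(p-1)/q\ge\sqrt p$ \cite[Table 5.2.A]{KL}.

\smallskip
\noindent{\bf Step 3:} Intransitive closed subgroups.

Fix $u\in H\setminus K$. Form a graph on the cycles of $\s$, joining two distinct cycles if $u$ maps a point of one into the other. At least $(s-2\kappa)/2$ vertices are not isolated, so a spanning forest has $\nu\ge(s-2\kappa)/4$ edges. Root its trees, taking $\{0\}$ as one of the roots. Reveal the $a_i$ with the roots first and with parents before children.

For the $t$-th nonroot cycle, pick $i$ in it and $j$ in its parent with $u^{\pm1}(j)=i$, and put $h_t=(u^{\pm1})^{(j)}$. By \eqref{sec}, given everything revealed earlier, $h_t$ is uniform among the elements of $H$ that map $\s j$ to $\s i$. Let $J_t$ be the image of $\langle h_1,\dots,h_t\rangle$ in $N$. If $J_{t-1}$ is intransitive, then by Step 2 the conditional probability that $J_t=J_{t-1}$ is at most $p^{-1/2}$.

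The chain $(J_t)$ increases at most $l$ times. Since $2\le p^{1/8}$, the probability that $J_\nu$ is intransitive is at most
\[
2^\nu p^{-(\nu-l)/2}\le p^{l/2-3\nu/8}\le p^{-h-1},
\]
by \eqref{ineq}. A closed subgroup containing $u$ contains every $h_t$. Summing over $u$ and using Lemma~\ref{closed}, we find that a nontrivial intransitive closed subgroup exists with probability at most $1/p$.

\smallskip
\noindent{\bf Step 4:} Transitive closed subgroups.

Fix a subgroup $U$ of index $\iota\ge2$ with $\bar U$ transitive. For one point $i$ of each transposition of $\s$, take $u\in U$ with $u(0)=i$. The $m$ elements $u^{(0)}$ are independent and uniform in the cosets $x^{\s i}B$. So $U$ is closed with probability at most $\iota^{-m}$.

The group $U$ has at least $(|U|/2)^\eta$ generating $\eta$-tuples: as long as the earlier entries generate a proper subgroup, choose the next entry outside it. Hence $H$ has at most $(2\iota)^\eta\le\iota^{2\eta}$ subgroups of index $\iota$. By \eqref{ineq}, a proper transitive closed subgroup exists with probability at most $\sum_{\iota\ge2}\iota^{-3}<1/4$.

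Since $1/p+1/4<1$, a suitable choice exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Each divisor $m$ of $(p-1)^2$ can be written as $k\ell$ with $k\mid\ell\mid(p-1)$, by splitting the exponent of each prime as evenly as possible. Hence the products $k\ell$ in which $\ell$ is odd, or $k$ is even and $4\mid\ell$, are exactly the divisors of $(p-1)^2$ that are odd or divisible by $8$.

Let $n$ be $p$-realizable. By Lemma~\ref{parity}, $n=|H|$ for an even $p$-triple. If $D\ne1$, then $n\in\cP(p)$. If $D=1$, then $n\in\cN(p)$ by Proposition~\ref{local}(1) and Lemmas~\ref{orders} and~\ref{parity}.

Conversely, Lemma~\ref{faithful} realizes $p\ell$ for odd $\ell\mid(p-1)$, and $m|S|$ for $m\mid f(S)$. Lemma~\ref{solvable} realizes the remaining numbers $pk\ell$ above. Each divisor $m$ of $f(S)^2$ equals $|N:S||M:S|$ for some $S\le M\le N\le N_{\Sy_p}(S)$, so Lemma~\ref{product} realizes $m|S|^2/p$. Finally, the projective primes with $11\le p\le127$ are $13,17,31,73,127$, and Lemma~\ref{random} deals with $\cP(p)$ for all larger $p$.
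\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
The condition is necessary by Lemma~\ref{parity}. If it holds, put $n=pk\ell$. Lemmas~\ref{faithful} and~\ref{solvable} give a connected $p$-valent graph $\Ga$ on which $X=\A_n$ is arc-transitive and $G=\A_{n-1}$ is regular, with $X_v\cong\ZZ_k\times(\ZZ_p:\ZZ_\ell)$.

This Cayley graph is not normal. Since $n\ge p\ge11$, case (3) of Theorem~\ref{th1} applies, and $\Aut(\Ga)$ has a normal subgroup $T\cong\A_n$ containing $G$. Then $1\ne T\cap X\unlhd X$, so $T=X$. The group induced by $\Aut(\Ga)_v$ on $\Ga(v)$ thus has a solvable transitive normal subgroup, and so lies in $\AGL_1(p)$. By Proposition~\ref{local}(1), $\Aut(\Ga)_v$ is solvable.
\end{proof}

\end{document}
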